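\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{How reversible stochastic particle models relax to chemical equilibrium}
\author{Claude}
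\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass-action reaction-diffusion PDEs predict that a uniform reversible mixture reaches equilibrium exponentially fast. So do the nonlocal mean-field models that arise from particle-based stochastic reaction-diffusion models at large populations. Zeldovich and Ovchinnikov argued in 1977 that the particle system relaxes only like $t^{-d/2}$. We prove this law, with its exact amplitude, for the Doi model of any network of at most bimolecular reactions in detailed balance. The result holds in every dimension and at fixed density, reaction rates and reaction radius. The initial concentrations must lie in a neighborhood of equilibrium, but this neighborhood depends on neither time nor volume. The theorem therefore describes the full nonlinear relaxation of a state with extensive relative entropy. We also find the diffusive scaling limit of the correlation functions of every order, and show that the diffusion matrix governing the tail lies between those of the PDE and the mean-field model.
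\end{abstract}

\maketitle

\section{Introduction}

Particle-based stochastic reaction-diffusion (PBSRD) models follow each molecule of a chemical system. In the model of Doi \cite{D76}, molecules perform independent Brownian motions and nearby pairs react at a prescribed rate. Two deterministic descriptions are often used instead. One is the mass-action reaction-diffusion PDE, which following \cite{IMS21} we call the standard model (\textbf{SM}). The other is the nonlocal mean-field model (\textbf{MFM}), the limit of the particle model as the population scale $\gamma$ tends to infinity \cite{LLN20,IMS22}. Isaacson, Ma and Spiliopoulos \cite{IMS21} proved that these two differ by $O(\epsilon^2)$ on bounded time intervals, where $\epsilon$ is the reaction radius. They left open how the long-time behaviors of the three models are related.

This paper answers that question for networks in detailed balance started from a uniform state near equilibrium. We keep $\gamma$ and $\epsilon$ fixed and determine the leading long-time behavior of the particle model itself. It differs qualitatively from that of both deterministic models.

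Consider first the reaction $\mathrm{A}+\mathrm{B}\rightleftarrows\mathrm{C}$ on a $d$-dimensional torus of side $R$. Scatter the molecules independently and uniformly, with molar concentrations $\rho^0$. Both the \textbf{SM} and the \textbf{MFM} then reduce to the rate equation
\[
\dot\rho_{\rm C}=-\dot\rho_{\rm A}=-\dot\rho_{\rm B}=\kappa_1\rho_{\rm A}\rho_{\rm B}-\kappa_2\rho_{\rm C},
\]
whose solution converges exponentially to an equilibrium $\bar\rho$. Our main result, Theorem~\ref{thm:main}, shows that the mean concentrations of the particle model instead satisfy
\begin{equation}\label{eq:intro}
\rho_{\rm C}(t)-\bar\rho_{\rm C}\sim\frac{\mathcal A}{\gamma\,t^{d/2}}\,(\rho^0_{\rm C}-\bar\rho_{\rm C})
\qquad\text{as } t\to\infty,\quad R/\sqrt t\to\infty,
\end{equation}
for all $\rho^0$ in a fixed neighborhood of $\bar\rho$. The constant $\mathcal A>0$ is given by a formula and does not depend on $\rho^0$. The cause is that the initial state has the equilibrium means of the conserved quantities but not their equilibrium covariance. This mismatch can disappear only by diffusion. It affects the means because the equilibrium concentrations are nonlinear functions of the conserved ones.

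This mechanism is due to Zeldovich and Ovchinnikov \cite{ZO77}. Amplitudes were computed by Rey and Cardy \cite{RC99} with field-theoretic methods and by Gopich, Ovchinnikov and Szabo \cite{GOS01} from fluctuation theory. Donev, Yang and Kim \cite{DYK18} studied the corresponding tails in simulations of the Doi model. We know of no published proof of \eqref{eq:intro}. The limit theorems for reacting Brownian particles in \cite{HR07,LLN20,IMS22,HIMS22} concern bounded time intervals and a diverging population. The decay laws of Bramson and Lebowitz \cite{BL91} concern irreversible annihilation.

The closest rigorous results describe conservative systems \emph{in equilibrium}. Janvresse, Landim, Quastel and Yau \cite{JLQY99} proved that the variance of an evolved local function is asymptotic to a multiple of $t^{-d/2}$ for zero-range processes. Gu and Yang \cite{GY25} proved the same for non-gradient exclusion processes, using chaos expansions and homogenization. Such $L^2$ estimates do not reach \eqref{eq:intro}. However close $\rho^0$ is to $\bar\rho$, the relative entropy of the initial law is proportional to $R^d$, and in infinite volume the initial and equilibrium laws are mutually singular. Nor is the dynamics a perturbation of a solvable one, since we assume no smallness of the rates or the density.

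We prove instead that at time $t$ the law is a small perturbation of equilibrium on each block of side comparable to $\sqrt t$, with exponentially decaying cumulants between blocks. The proof is an induction on scales. It uses three ingredients.
\begin{enumerate}
\item A propagation estimate that is exponentially small in the \emph{number} of distant blocks that are influenced. It combines the weights of Davies and Gaffney \cite{D92} with inclusion--exclusion over boundary conditions, as in \cite{GJS73}. The weights are smoothed versions of the spatial cutoffs of \cite{JLQY99}.
\item Homogenization of the dynamics in a bounded region. We use $\Gamma$-convergence \cite{DM93} and a cell problem of the kind studied in \cite{GGM22}.
\item A reblocking step in the spirit of \cite{BY90}. It is closed by a compactness argument modeled on \cite{AL87} and on the renormalization method for parabolic equations of \cite{BKL94}.
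\end{enumerate}

The paper is organized as follows. Section~\ref{S:setup} gives the model and the assumptions. Section~\ref{S:main} states the main theorem, deduces it from Proposition~\ref{prop:uniform}, and compares the three models. Sections~\ref{S:prop}, \ref{S:hom} and \ref{S:uniform} treat the three ingredients. Appendices~\ref{A:form} and~\ref{A:cutoff} contain two technical lemmas.

\section{General Setup and Main Assumptions}\label{S:setup}

Species $S_1,\dots,S_J$ diffuse on $\T=(\R/R\mathbb Z)^d$, $d\ge1$, with generators $D_j\Delta$, $D_j>0$. A particle is a pair $z=(j,x)$, and a configuration $\eta$ is a finite set of particles. There are finitely many reactions
\[
\sum_j\alpha_{\ell j}S_j\to\sum_j\beta_{\ell j}S_j,\qquad |\alpha_\ell|,|\beta_\ell|\in\{1,2\}.
\]
Each set $\bx\subset\eta$ of reactants for reaction $\ell$ reacts at rate $\gamma^{1-|\alpha_\ell|}K_\ell(\bx)$. It is then replaced by products $\by$ drawn from a probability measure $m_\ell(d\by\,|\,\bx)$. We call $\xi=(\bx,\by)$ an \emph{event}, and we write $P_t$ for the Markov semigroup.

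\subsection{Assumptions for the particle model}

\begin{assumption}\label{as:range}
The rate functions $K_\ell\ge0$ are bounded and not almost everywhere zero. Both $K_\ell$ and $m_\ell$ are invariant under translations, rotations and reflections, and do not depend on $R$. All particles in an event lie within distance $\epsilon$ of each other.
\end{assumption}

\begin{assumption}\label{as:place}
In an event with two reactants and two products, the products occupy the two positions of the reactants.
\end{assumption}

\begin{assumption}[Detailed balance]\label{as:db}
There is $\bar\rho\in(0,\infty)^J$ for which the flux measures
\[
\Phi_\ell(d\bx,d\by)=\frac{\gamma\bar\rho^{\alpha_\ell}}{\alpha_\ell!}K_\ell(\bx)\,d\bx\,m_\ell(d\by\,|\,\bx)
\]
have the following property. Every reaction $\ell$ has a reverse $\ell'$, and $\Phi_\ell(d\bx,d\by)=\Phi_{\ell'}(d\by,d\bx)$ as measures on pairs of configurations.
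\end{assumption}

These assumptions hold for the Doi rate function with the detailed-balance placement rules of \cite{IMS21}, and they are in force throughout. Put $\Phi=\frac12\sum_\ell\Phi_\ell$. Under $\Phi$ the position of each participant has constant density, and a pair of reactants or of products has bounded joint density. Constants $C$ may depend on $d$ and on all of the data above, but never on $R$, on time or on a block size.

For $w\in\R^J$ and $z=(j,x)$ we write $w(z)=w_j$. Products and quotients of vectors are taken componentwise. We equip $\R^J$, and its tensor powers, with the inner product
\[
\la w,w'\ra=\gamma\sum_j\bar\rho_jw_jw'_j,\qquad |w|^2=\la w,w\ra .
\]
The space of conservation laws is $\W=\{w:(\beta_\ell-\alpha_\ell)\cdot w=0\text{ for all }\ell\}$, and $\Pi$ is the orthogonal projection onto $\W$.

\subsection{Chaos kernels and blocks}

Let $\pi$ be the Poisson law with intensity $\nu(dz)=\gamma\bar\rho_j\,dx$. On finite configurations define
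\[
\int g(Z)\,dZ=\sum_{n\ge0}\frac1{n!}\int g(\{z_1,\dots,z_n\})\,\nu(dz_1)\cdots\nu(dz_n),\qquad \HH=L^2(dZ).
\]
The \emph{kernel} of a functional $F\in L^2(\pi)$ is
\[
Z\mapsto\sum_{Y\subset Z}(-1)^{|Z\setminus Y|}\,\mathbb E_\pi F(\eta\cup Y).
\]
Passing to kernels is a unitary map of $L^2(\pi)$ onto $\HH$ \cite{LP11}, and we identify the two spaces. The inner product is $(\cdot,\cdot)$. The \emph{degree $n$} part of a kernel is its restriction to $|Z|=n$. Functionals of the particles in a region $\Lambda$ correspond to the space $\HH_\Lambda$ of kernels supported on configurations in $\Lambda$. We write $F|_\Lambda$ for the projection onto $\HH_\Lambda$. For disjoint regions, $\HH_{\Lambda\cup\Lambda'}=\HH_\Lambda\otimes\HH_{\Lambda'}$.

By Lemma~\ref{lem:form}, $P_t$ is self-adjoint on $\HH$. Its form is
\begin{equation}\label{eq:form}
\E(u)=\E_0(u)+\iint|Qu(\xi,Z)|^2\,\Phi(d\xi)\,dZ,\qquad
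\E_0(u)=\int\sum_{z=(j,x)\in Z}D_j|\nabla_zu|^2\,dZ,
\end{equation}
with domain all kernels for which this is finite, where
\[
Qu(\xi,Z)=\sum_{\emptyset\ne Y\subset\by}u(Z\cup Y)-\sum_{\emptyset\ne Y\subset\bx}u(Z\cup Y).
\]
We define $\E_\Lambda$ by keeping only the gradients at particles in $\Lambda$ and the events lying entirely in $\Lambda$.

We start the process from the Poisson law with uniform concentrations $\rho^0=\bar\rho(1+v)$. Its density with respect to $\pi$ at time $t$ is
\[
F^v_t=P_tF^v_0,\qquad F_0^v(Z)=\prod_{z\in Z}v(z).
\]
We use this definition for complex $v$ as well. The kernel $F^v_t$ is translation invariant. Its degree one part is the constant vector $v(t)=\rho(t)/\bar\rho-1$, where $\rho(t)$ is the mean molar concentration. In general its degree $n$ part is the $n$-point correlation function, normalized by and centered at equilibrium. The condition $\Pi v=0$ says that $\rho^0$ and $\bar\rho$ have the same conserved quantities, and it implies $\Pi v(t)=0$.

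\begin{definition}\label{def:blocks}
Let $R/r$ be an integer, and cut $\T$ into cubes of side $r$, called blocks. We identify a set $X$ of blocks with its union and write $|X|$ for its cardinality. Two blocks touch if their closures meet, and connectedness refers to this relation. Let $X^+$ be the set of blocks touching a block of $X$. Let $\tau(X)$ be the least cardinality of a connected set containing $X$.

For a kernel $F$, let $F_X$ be its restriction to the configurations whose set of occupied blocks is exactly $X$. If $F(\emptyset)=1$, define the block cumulants $\chi_X$ recursively, and their norm, by
\begin{equation}\label{eq:cum}
F_X=\sum_{\text{partitions }\{X_i\}\text{ of }X}\ \bigotimes_i\chi_{X_i},
\qquad
[F]_{r,a}=\max_B\sum_{X\ni B}e^{a\tau(X)}\|\chi_X\|.
\end{equation}
\end{definition}

Summing \eqref{eq:cum} over $X\subset Y$ gives
\begin{equation}\label{eq:local}
\|F|_Y\|\le\exp\big([F]_{r,0}\,|Y|\big).
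\end{equation}
The rescaling $(\Sc_ru)(Z)=r^{d|Z|/2}u(rZ)$ preserves norms. When $R/r\to\infty$ we regard rescaled kernels as kernels on $\R^d$. \emph{Local convergence} means convergence of the projections onto $\HH_\Lambda$ for every bounded $\Lambda$.

\subsection{The effective diffusion matrix}

For $p=(p^1,\dots,p^d)\in\W^d$, let $\mathsf a_p$ be the kernel of degree one with value $\sum_ip^i_jx_i$ at $(j,x)$. Let $\square_L$ be the centered cube of side $L$ in $\R^d$, and set
\begin{equation}\label{eq:cell}
\sigma_L(p)=L^{-d}\min\big\{\E_{\square_L}(\mathsf a_p+\psi):\ \psi\in\HH_{\square_{L-2\epsilon}},\ \psi(\emptyset)=0\big\}.
\end{equation}
By Poincar\'e's inequality there is a unique minimizer $\psi_p$, and it is linear in $p$. Define two symmetric operators on $\W$ by
\begin{align*}
\la w,\D_{\rm SM}w\ra&=\gamma\sum_j\bar\rho_jD_jw_j^2,\\
\la w,\D_{\rm MFM}w\ra&=\la w,\D_{\rm SM}w\ra+\int\Big(\sum_{(j,x)\in\by}w_jx_1-\sum_{(j,x)\in\bx}w_jx_1\Big)^2\Phi(d\xi).
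\end{align*}
The integral is taken per unit volume. The names reflect the fact that the linearized \textbf{MFM} is generated by the restriction of $\E$ to degree one, while the \textbf{SM} ignores the displacements caused by reactions. At fixed rate constants, $\D_{\rm MFM}-\D_{\rm SM}=O(\epsilon^2)$.

\begin{lemma}\label{lem:D}
There is a symmetric operator $\D$ on $\W$ such that
\[
\sigma(p):=\lim_{L\to\infty}\sigma_L(p)=\sum_{i=1}^d\la p^i,\D p^i\ra,
\qquad 0<\D_{\rm SM}\le\D\le\D_{\rm MFM}.
\]
\end{lemma}

\begin{proof}
Pack $\square_{L'}$ with cubes of side $L$ and add their minimizers. This gives $\sigma_{L'}(p)\le\sigma_L(p)+C(1/L+L/L')|p|^2$, so the limit exists. It is a quadratic form invariant under the symmetries of the cube, and hence has the stated shape. The choice $\psi=0$ gives the upper bound. For the lower bound keep only the degree one part of $\E_0$, and note that the gradient of the degree one part of $\psi$ has integral zero.
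\end{proof}

Let $(w_a)$ be an orthonormal basis of $\W$ with $\D w_a=\lambda_aw_a$, and let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$.

\section{Main Results}\label{S:main}

\subsection{Relaxation theorem}

Define
\begin{equation}\label{eq:Gamma}
\Gamma^v_s(x,x')=\sum_{a,b}\la v,w_aw_b\ra\,G_{(\lambda_a+\lambda_b)s}(x-x')\;w_a\otimes w_b .
\end{equation}
Let $\G^v_s(Z)$ be the sum, over all partitions of $Z$ into pairs, of the product of $\Gamma_s^v$ over the pairs. In particular $\G^v_s(\emptyset)=1$, and $\G_s^v$ vanishes in odd degrees.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let Assumptions~\ref{as:range}--\ref{as:db} hold. There is $\delta_0>0$, independent of $R$ and $t$, with the following property. Suppose that $v=\rho^0/\bar\rho-1$ satisfies $\Pi v=0$ and $|v|\le\delta_0$. Then, as $t\to\infty$ and $R/\sqrt t\to\infty$,
\begin{equation}\label{eq:main}
t^{d/2}\Big(\frac{\rho(t)}{\bar\rho}-1\Big)\longrightarrow
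\frac12\sum_{a,b}\frac{\la v,w_aw_b\ra}{\big(4\pi(\lambda_a+\lambda_b)\big)^{d/2}}\,(1-\Pi)(w_aw_b).
\end{equation}
Moreover $\Sc_{\sqrt t}F^v_t\to\G^v_1$ locally.
\end{theorem}

\begin{remark}
The joint limit covers the case in which the volume tends to infinity first. The amplitude is exactly linear in $v$, although $v$ does not tend to zero. The number $\delta_0$ comes from a compactness argument. It is not explicit, and it may depend on $\gamma$ and $\epsilon$. We expect \eqref{eq:main} to hold for all initial concentrations, but we do not prove this.
\end{remark}

\begin{proof}
Proposition~\ref{prop:uniform} provides $\delta_0$, geometrically growing block sizes $r_k$, and times $t_k$ comparable to $r_k^2$. Given $(t,R)$, choose $k$ with $t_{k-1}<t\le t_k$ and put $r=r_k$. It suffices to argue along subsequences on which $t/r^2\to s>0$. The proposition states that for every complex $u$ with $\Pi u=0$ and $|u|\le\delta_0$,
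\begin{equation}\label{eq:input}
[F^u_t]_{r,2}\le1\quad\text{eventually, uniformly in }u,\qquad \Sc_rF^u_t\to\G^u_s\quad\text{locally}.
\end{equation}
Since $\Sc_{\sqrt s}\G^v_s=\G^v_1$, this proves the last assertion. We prove \eqref{eq:main} at time $2t$.

Fix a real $f$ with $\Pi f=0$ and $|f|=\delta_0$. Let $\mathbf f$ be the kernel of degree one with constant value $f$. For complex $\zeta$, the map $\zeta\mapsto F_t^{\zeta f}=1+\zeta P_t\mathbf f+O(\zeta^2)$ is entire. Hence $(P_t\mathbf f)_X$ is the derivative at $\zeta=0$ of the cumulant $\chi_X$ of $F^{\zeta f}_t$. Cauchy's formula on $|\zeta|=1$, together with \eqref{eq:input}, \eqref{eq:local} and dominated convergence, gives
\begin{equation}\label{eq:lin}
\sum_{X\ni B}e^{2\tau(X)}\|(P_t\mathbf f)_X\|\le1,\qquad \Sc_rP_t\mathbf f\to\Gamma^f_s\quad\text{locally}.
\end{equation}
Here $\Gamma^f_s$ is regarded as a kernel of degree two.

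Self-adjointness gives $R^d\la v(2t),f\ra=(F^v_{2t},\mathbf f)=(F^v_t,P_t\mathbf f)$. We split the last inner product according to the occupied blocks and use translation invariance. For a fixed block $B$ this yields
\[
r^d\la v(2t),f\ra=\sum_{X\ni B}\frac1{|X|}\big((F^v_t)_X,(P_t\mathbf f)_X\big).
\]
By \eqref{eq:local} we have $\|(F^v_t)_X\|\le e^{\tau(X)}$. By \eqref{eq:lin}, the terms with $\tau(X)>n$ therefore contribute at most $e^{-n}$. We may thus pass to the limit term by term:
\[
r^d\la v(2t),f\ra\to\frac12\int_{\R^d}\la\Gamma^v_s(0,x),\Gamma^f_s(0,x)\ra\,dx
=\frac12\sum_{a,b}\la v,w_aw_b\ra\la f,w_aw_b\ra\,G_{2(\lambda_a+\lambda_b)s}(0).
\]
Since $sr^2\sim t$ and $\Pi v(2t)=0$, this is \eqref{eq:main}.
\end{proof}

\subsection{Comparison of the PBSRD, MFM and SM models}

\begin{corollary}\label{cor:compare}
Suppose that $\W$ contains a vector with positive entries, such as the molecular masses, and that the network contains a binding reaction $S_i+S_k\to S_j$. Then for all $v$ as in Theorem~\ref{thm:main} outside a proper subspace of $\W^\perp$, the quantity $t^{d/2}|\rho(t)-\bar\rho|$ has a positive limit. After decreasing $\delta_0$ if necessary, the \textbf{SM} and the \textbf{MFM} with the same data converge to $\bar\rho$ exponentially fast.
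\end{corollary}

\begin{proof}
The inner product of the right side of \eqref{eq:main} with $v$ is a combination of the squares $\la v,w_aw_b\ra^2$ with positive coefficients. It is therefore positive if $\la v,w^2\ra\ne0$ for some $w\in\W$. For a positive $w\in\W$ we have $w_j^2=(w_i+w_k)^2\ne w_i^2+w_k^2$. Thus $w^2\notin\W$, and $\la v,w^2\ra=0$ defines a proper subspace of $\W^\perp$.

For uniform data both deterministic models reduce to the mass-action rate equations. The linearization of these at $\bar\rho$ has quadratic form $-R^{-d}\E(\mathbf f)$, which is negative definite on $\W^\perp$.
\end{proof}

For $\mathrm A+\mathrm B\rightleftarrows\mathrm C$ the space $\W^\perp$ is a line, and we obtain \eqref{eq:intro}. Each $w_a$ is of order $\gamma^{-1/2}$, so the tail is of order $1/\gamma$. This is why it is absent from the \textbf{MFM}.

By Lemma~\ref{lem:D}, replacing $\D$ by $\D_{\rm SM}$ in the amplitude causes an error $O(\epsilon^2)$. The enhancement of diffusion by reactions that this neglects was pointed out in \cite{DYK18}. There is no error when reactions preserve the center of every conserved quantity, since then $\D_{\rm SM}=\D_{\rm MFM}$. For example, for $2\mathrm A\rightleftarrows\mathrm C$ with $\mathrm C$ placed at the midpoint,
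\[
\frac{\rho_{\rm C}(t)-\bar\rho_{\rm C}}{\rho^0_{\rm C}-\bar\rho_{\rm C}}\sim
\frac{2\bar\rho_{\rm A}\bar\rho_{\rm C}}{\gamma(\bar\rho_{\rm A}+4\bar\rho_{\rm C})^3}\,(8\pi\lambda t)^{-d/2},
\qquad
\lambda=\frac{D_{\rm A}\bar\rho_{\rm A}+4D_{\rm C}\bar\rho_{\rm C}}{\bar\rho_{\rm A}+4\bar\rho_{\rm C}}.
\]
For equal diffusivities this is the law predicted in \cite{RC99}.

\section{Propagation Estimates}\label{S:prop}

For a set $Y$ of blocks, let $P^Y_t$ be the semigroup on $\HH_Y$ whose form is the restriction of $\E$ to $\HH_Y$. It is a self-adjoint contraction that fixes constants, so it preserves the value of a kernel at $\emptyset$. Suppose that $r>\epsilon$ and that $Y_1$ and $Y_2$ do not touch. Then no event meets both sets, and so $P_t^{Y_1\cup Y_2}=P_t^{Y_1}\otimes P_t^{Y_2}$.

For $X'\subset Y$ define, on $\HH_{X'}$,
\[
P_t^{X',Y}=\sum_{X'\subset Y'\subset Y}(-1)^{|Y\setminus Y'|}P_t^{Y'},
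\qquad\text{so that}\qquad
P_t=\sum_{Y\supset X'}P_t^{X',Y}.
\]
The operator $P_t^{X',Y}$ is the tensor product of the corresponding operators for the connected components of $Y$. It vanishes if some component does not meet $X'$.

\begin{proposition}\label{prop:prop}
For every $\theta\in(0,1)$ there are $c_*>0$ and $\bar r>\epsilon$ with the following property. If $\bar r\le r\le R/4$, $0\le t\le c_*r^2$ and $X^+\subset X'\subset Y$, then
\[
\|P_t^{X',Y}g\|\le\theta^{|Y\setminus X'|}\|g\|\qquad\text{for all }g\in\HH_X.
\]
\end{proposition}

\begin{proof}
We may take $g$ real. Let $\mathcal B=Y\setminus X'$ and $N=|\mathcal B|$. For $B\in\mathcal B$ with center $x_B$, let $\vartheta_B$ be the function of Lemma~\ref{lem:cutoff} built from $h(x)=4(r-|x-x_B|_\infty)/r$. It equals $1$ on configurations that meet $B$. It equals $0$ on configurations contained in $X$, because $B$ does not touch $X$.

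\emph{Step 1: a weighted inequality.} Let $\mu>0$ and $\phi=\mu\sum_B\pm(1-\vartheta_B)$, with any choice of signs. Each point lies in a bounded number of the shells of Lemma~\ref{lem:cutoff}. In the notation of Appendix~\ref{A:cutoff} we therefore have $o_z(\phi)\le C\mu/r\le1$ for large $r$. By \eqref{eq:leibniz} and Lemma~\ref{lem:cutoff},
\[
Q(e^{\pm\phi}u)=e^{\pm\phi(Z\cup\bs)}(Qu+\mathcal R_\pm),\qquad
\|\mathcal R_\pm\|^2\le C\mu^2\big(Nr^{-2}\|u\|^2+r^{-1}\E_0(u)\big).
\]
The same bound holds for $\int\sum_z|\nabla_z\phi|^2u^2\,dZ$. Now use
\[
\nabla(e^{-\phi}u)\cdot\nabla(e^\phi u)=|\nabla u|^2-|\nabla\phi|^2u^2,\qquad
(Qu+\mathcal R_-)(Qu+\mathcal R_+)\ge-\mathcal R_-^2-\mathcal R_+^2.
\]
For $r\ge\bar r(\mu)$ the error terms containing $\E_0(u)$ are absorbed, and we get
\begin{equation}\label{eq:gaffney}
\E(e^{-\phi}u,e^\phi u)\ge-C\mu^2Nr^{-2}\|u\|^2 .
\end{equation}

\emph{Step 2: all boundary conditions at once.} Consider the family $\mathbf u(t)=(P_t^{X'\cup S}g)_{S\subset\mathcal B}$. It evolves in the subspace $\mathcal K=\bigoplus_S\HH_{X'\cup S}$ of $\bigoplus_S\HH$. Let $\mathsf s_B$ be the involution of $\bigoplus_S\HH$ that exchanges the components $S$ and $S\triangle\{B\}$. These involutions commute. Put
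\[
T=\exp\Big(-\mu\sum_B(1-\vartheta_B)\mathsf s_B\Big)
=\prod_B\Big(\cosh\big(\mu(1-\vartheta_B)\big)-\sinh\big(\mu(1-\vartheta_B)\big)\mathsf s_B\Big).
\]
The coefficient of $\mathsf s_B$ vanishes on configurations meeting $B$, so $T$ maps $\mathcal K$ into itself. By Lemma~\ref{lem:cutoff} it also preserves finiteness of the energy. Hence $T^2\mathbf u$ is an admissible test function, and $\frac d{dt}\|T\mathbf u\|^2=-2\E(\mathbf u,T^2\mathbf u)$.

Diagonalize the $\mathsf s_B$ by an orthogonal transformation in the index $S$. This preserves the norm and the total energy, and turns $T$ into multiplication by weights $e^\phi$ as in Step 1. Thus \eqref{eq:gaffney} gives
\[
\|T\mathbf u(t)\|\le e^{C\mu^2Nt/r^2}\|T\mathbf u(0)\|.
\]
At time zero all components equal $g$, so $\mathsf s_B=1$ on $\mathbf u(0)$. Also $\vartheta_B=0$ on the support of $g$. Therefore $\|T\mathbf u(0)\|=2^{N/2}e^{-\mu N}\|g\|$. At time $t$, the component on which every $\mathsf s_B=-1$ is $2^{-N/2}P_t^{X',Y}g$, and its weight is at least $1$. We conclude that
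\[
\|P_t^{X',Y}g\|\le\big(2e^{-\mu+C\mu^2t/r^2}\big)^N\|g\|.
\]
Choose $\mu$ with $2e^{1-\mu}\le\theta$, and take $c_*=1/(C\mu^2)$.
\end{proof}

Let $C_d$ be such that at most $C_d^n$ connected sets of $n$ blocks contain a given block. From now on we fix
\begin{equation}\label{eq:theta}
\theta=(4\cdot3^de^4C_d)^{-1}
\end{equation}
and the corresponding $c_*$ and $\bar r$.

\section{Homogenization}\label{S:hom}

Let $Y\subset\R^d$ be a finite union of unit lattice cubes. Suppose that the degree $n$ part of $U\in\HH_Y$ takes values in $\W^{\otimes n}$ for each $n$, and write it as $\sum U_{a_1\cdots a_n}w_{a_1}\otimes\cdots\otimes w_{a_n}$. Set
\[
\bar\E(U)=\sum_n\frac1{n!}\sum_{a_1,\dots,a_n}\sum_{i=1}^n\lambda_{a_i}\int_{\R^{dn}}|\nabla_iU_{a_1\cdots a_n}|^2,
\]
and set $\bar\E(U)=\infty$ for all other $U$. The associated semigroup $\bar P^Y_s$ applies $\Pi$ to each species index. It then runs the Dirichlet heat flow in $Y$ in each variable, with diffusivity $\lambda_{a_i}$. We write $\bar P_s$ for the same operation in $\R^d$, defined degree by degree on uniformly locally integrable kernels.

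\begin{proposition}\label{prop:hom}
If $r\to\infty$, $R/r\to\infty$ and $t/r^2\to s>0$, then $\Sc_rP_t^{rY}\Sc_r^{-1}\to\bar P^Y_s$ in operator norm on $\HH_Y$.
\end{proposition}

\begin{proof}
We show that the forms $U\mapsto r^2\E(\Sc_r^{-1}U)$ $\Gamma$-converge to $\bar\E$, with compactness.

\emph{Step 1: compactness.} Let $u_r\in\HH_{rY}$ satisfy $\|u_r\|^2+r^2\E(u_r)\le C$, and put $U_r=\Sc_ru_r$. Then $\E_0(U_r)\le C$. Poincar\'e's inequality in each variable gives $\int|Z|\,|U_r|^2dZ\le C_Y$. By Rellich's theorem in each degree, a subsequence converges in $\HH_Y$ to some $U$ with $\E_0(U)<\infty$.

Consider $Qu_r(\xi,Z)$ for $|Z|=n-1$. It tends to zero in $L^2$. The squared norm of its terms with two participants is bounded by a constant times the integral of $|U_r|^2$ over $\{|Z|=n+1,\ |x_1-x_2|\le\epsilon/r\}$, which tends to zero. In the remaining terms we may move all participants to one point, at a cost $C_n\E_0(u_r)^{1/2}\to0$. It follows that each vector $\beta_\ell-\alpha_\ell$ annihilates $U$ in each species index. Hence $\bar\E(U)<\infty$.

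\emph{Step 2: lower bound.} We claim that $\bar\E(U)\le\liminf r^2\E(u_r)$. Tile $\R^d$ by cubes $\square$ of side $\delta$. Only the finitely many that meet $Y$ play a role. Given $\square$, write $Z=Z_1\cup Z_2$, with $Z_1$ inside and $Z_2$ outside. We use three objects:
\begin{itemize}
\item $E_\square U$ is the average of $U$ over the positions in $\square$ of the particles of $Z_1$;
\item $p_\square(Z_2)\in\W^d$ is the average over $x\in\square$ of $\nabla_xU(\{(\cdot,x)\}\cup Z_2)$;
\item $A_\square U(Z)=\mathsf a_{p_\square(Z_2)}(Z_1)$, with the origin placed at the center of $\square$.
\end{itemize}
As $\delta\to0$,
\begin{equation}\label{eq:taylor}
\sum_\square\delta^{-2}\|U-E_\square U-A_\square U\|^2\to0,\qquad
\sum_\square\delta^d\int\sigma(p_\square)\,dZ_2\to\bar\E(U).
\end{equation}
Indeed, both sums are quadratic forms bounded by $C\bar\E(U)$, by the tensorized Poincar\'e inequality and Jensen's inequality. So it suffices to check \eqref{eq:taylor} for smooth, compactly supported $U$ of finite degree. For such $U$ the second limit is a Riemann sum. In the first, the difference vanishes when $Z_1=\emptyset$, is $O(\delta^2)$ when $|Z_1|=1$, and is $O(\delta)$ when $|Z_1|\ge2$. The last case has total measure $O(\delta^d)$ after summing over cubes.

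For $w\in\W$, the kernel $\prod_{z\in Z_1}(e^{r^{-d/2}w(z)}-1)$ has zero $\E_{r\square}$-energy, and its rescaling converges to $\prod_{z\in Z_1}w(z)$. Now $E_\square U$ lies in the closed span of such products multiplied by kernels in $Z_2$. Hence there are $e_r$ with $\E_{r\square}(e_r)=0$ and $\Sc_re_r\to E_\square U$. Put
\[
\mathsf a=\Sc_r^{-1}A_\square U,\qquad g_r=u_r-e_r-\mathsf a .
\]
Let $L=\delta r$ and $0<\iota\le1/12$. Let $\vartheta=\vartheta(Z_1)$ be the function of Lemma~\ref{lem:cutoff} centered in $r\square$, with the plus sign, width $\omega=\iota L$ and radius $L/2-3\omega$. For each fixed $Z_2$, the kernel $(1-\vartheta)g_r$ is admissible in \eqref{eq:cell}, up to an irrelevant constant.

By \eqref{eq:leibniz}, the gradient and the $Q$-difference of $\mathsf a+(1-\vartheta)g_r$ inside $r\square$ are sums of three terms. The first is $1-\vartheta$ times the corresponding quantity for $u_r$. The second is $\vartheta$ times that for $\mathsf a$; it is supported within distance $4\omega$ of the boundary. The third is a commutator, bounded by Lemma~\ref{lem:cutoff}. The diffusion energy of $g_r$ in $r\square$ is $O(r^{-2})$. After integrating over $Z_2$ we obtain, as $r\to\infty$,
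\[
\Big(\delta^d\!\int\sigma_L(p_\square)\,dZ_2\Big)^{1/2}
\le r\,\E_{r\square}(u_r)^{1/2}+C\Big(\iota\,\delta^d\!\int|p_\square|^2dZ_2\Big)^{1/2}+\frac{C}{\iota\delta}\|g_r\|+o(1).
\]
Here $\|g_r\|\to\|U-E_\square U-A_\square U\|$ and $\sum_\square\E_{r\square}\le\E$. Take $\ell^2$ norms over the cubes. Let $r\to\infty$, then $\delta\to0$ using \eqref{eq:taylor}, and then $\iota\to0$. This proves the claim.

\emph{Step 3: upper bound.} For real $\varphi\in C_c^\infty(\operatorname{int}Y;\W)$ put
\[
\mathsf e_\varphi(Z)=e^{-\|\varphi\|^2/2}\prod_{z\in Z}i\varphi(z),\qquad \varphi_r=r^{-d/2}\varphi(\cdot/r).
\]
The span of the $\mathsf e_\varphi$ is a core for $\bar\E$, as one sees by differentiating in the amplitude of $\varphi$ and polarizing. A direct computation gives
\[
\bar\E(\mathsf e_\varphi,\mathsf e_{\varphi'})=e^{-\|\varphi-\varphi'\|^2/2}\int\sigma(\nabla\varphi,\nabla\varphi')\,dx .
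\]
Fix $L$ and tile space by cubes $\square$ of side $L$ with centers $x_\square$. Let $\psi_p^\square$ be the minimizer of \eqref{eq:cell} in $\square$, viewed as a centered functional. Define the functional
\[
X_\varphi=\int\varphi_r\,d(\eta-\nu)+\sum_\square\psi^\square_{\nabla\varphi_r(x_\square)} .
\]
For large $r$ it depends only on the particles in $rY$. The sum over cubes has variance $O(r^{-2})$. The kernel of $\exp(i\int\varphi_r\,d(\eta-\nu))$ is
\[
\exp\Big(\int(e^{i\varphi_r}-1-i\varphi_r)\,d\nu\Big)\prod_{z\in Z}(e^{i\varphi_r(z)}-1).
\]
It follows that $\Sc_re^{iX_\varphi}\to\mathsf e_\varphi$.

We compute $\E(e^{iX_\varphi},e^{iX_{\varphi'}})$ from \eqref{eq:formF}. Consider the gradients and events based in one cube $\square$. Split $X_\varphi$ into a near part, coming from $\square$ and its neighbors, and a far part. The far part is independent of the near part and is unchanged by these events. It contributes a factor that tends to $e^{-\|\varphi-\varphi'\|^2/2}$. The near part tends to zero in measure. Its gradients and increments, multiplied by $r^{1+d/2}$, differ by $o(1)$ in $L^2$ from those of $\mathsf a_p+\sum_{\square'}\psi_p^{\square'}$, where $p=\nabla\varphi(x_\square/r)$. All of this is uniform in $\square$. Since $|e^{iy}-1|\le|y|$, dominated convergence applies, and summing over cubes gives
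\[
r^2\E(e^{iX_\varphi},e^{iX_{\varphi'}})\to e^{-\|\varphi-\varphi'\|^2/2}\Big(\int\sigma_L(\nabla\varphi,\nabla\varphi')\,dx+O(1/L)\Big).
\]
The $O(1/L)$ term comes from events that cross cube boundaries. Take linear combinations, let $L\to\infty$, and use a diagonal argument. For each $U$ with $\bar\E(U)<\infty$ we obtain $u_r\in\HH_{rY}$ with $\Sc_ru_r\to U$ and $r^2\E(u_r)\to\bar\E(U)$.

\emph{Step 4: conclusion.} Let $f_r\to f$ weakly in $\HH_Y$. By Steps 1--3, the minimizers of $r^2\E(\Sc_r^{-1}U)+\|U\|^2-2\operatorname{Re}(f_r,U)$ converge strongly to the minimizer of the limiting functional. The limiting resolvent is compact, so the resolvents converge in norm. The semigroups are obtained by applying to the resolvents the function $y\mapsto e^{-s(1/y-1)}$, which is jointly continuous in $y\in[0,1]$ and $s>0$.
\end{proof}

Together with Proposition~\ref{prop:prop}, this extends to kernels whose norm grows exponentially with the volume.

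\begin{corollary}\label{cor:hom}
Let $r\to\infty$, $R/r\to\infty$, $t\le c_*r^2$ and $t/r^2\to s>0$. Let $F=F^{(r)}$ satisfy $\|F|_Y\|\le e^{|Y|}$ for all sets $Y$ of blocks of side $r$. If $\Sc_rF\to U$ locally in the weak sense, then $\Sc_rP_tF\to\bar P_sU$ locally in norm.
\end{corollary}

\begin{proof}
Fix a finite set $X$ of blocks. Testing against $\HH_X$ shows that
\[
(P_tF)|_X=\sum_{Y\supset X^+}\ \sum_{X^+\subset Y'\subset Y}(-1)^{|Y\setminus Y'|}\big(P_t^{Y'}(F|_{Y'})\big)\big|_X .
\]
The term indexed by $Y$ vanishes unless every component of $Y$ meets $X^+$. By Proposition~\ref{prop:prop} its norm is at most $\theta^{|Y\setminus X^+|}e^{|Y|}$. Since $e\theta C_d<1$, the series converges absolutely, uniformly in $r$ and $R$.

Each rescaled term converges in norm, by Proposition~\ref{prop:hom} and the compactness of $\bar P_s^{Y'}$. In the limiting series, the sum over all $Y$ contained in a cube $Y_0$ equals $(\bar P_s^{Y_0}(U|_{Y_0}))|_X$. In each degree $U$ is uniformly locally integrable, and the Dirichlet heat kernels increase to the heat kernel of the whole space as $Y_0\uparrow\R^d$. The sum of the series is therefore $(\bar P_sU)|_X$.
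\end{proof}

\section{Bounds Uniform in Time and Volume}\label{S:uniform}

Fix an integer $M\ge2$ with $\theta^{-2\cdot6^d/M}\le e$, and put
\[
C_1=M^d\theta^{-6^d},\qquad \delta_1=(M^dC_1)^{-1}\le M^{-2d}.
\]
Passing from one scale to the next costs a constant factor but improves the spatial decay.

\begin{lemma}\label{lem:step}
Let $r\ge\bar r$, let $R/(Mr)\ge4$ be an integer, and let $0\le t\le c_*(Mr)^2$. If $F(\emptyset)=1$ and $[F]_{r,1}\le\delta_1$, then
\[
[P_tF]_{Mr,2}\le C_1[F]_{r,1}.
\]
\end{lemma}

\begin{proof}
Call blocks of side $r$ small and blocks of side $Mr$ large. Put $\delta=C_1[F]_{r,1}\le1$.

For each nonempty set $X$ of small blocks, choose a connected superset with $\tau(X)$ elements. Let $\bar X$ consist of the large blocks that meet this superset and all large blocks touching them. Then $\bar X$ is connected. The superset can be traversed by a walk of at most $2\tau(X)$ vertices, and any $M$ consecutive vertices meet at most $2^d$ large blocks. Hence
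\begin{equation}\label{eq:bar}
|\bar X|\le6^d\big(1+2\tau(X)/M\big),\qquad \theta^{-|\bar X|}\le\theta^{-6^d}e^{\tau(X)}.
\end{equation}

By \eqref{eq:cum}, $F=\sum_{\mathcal X}\bigotimes_{X\in\mathcal X}\chi_X$, where $\mathcal X$ runs over families of disjoint nonempty sets of small blocks. To each term apply the expansion $P_t=\sum_YP_t^{X',Y}$ in large blocks, with $X'=\bigcup_{X\in\mathcal X}\bar X$. Factorizing over the components of $Y$ gives
\begin{equation}\label{eq:polymer}
P_tF=\sum_{\{Y_i\}}\bigotimes_i\zeta(Y_i),\qquad
\zeta(Y)=\sum_{\mathcal X\ne\emptyset:\ X'\subset Y}P_t^{X',Y}\bigotimes_{X\in\mathcal X}\chi_X .
\end{equation}
The first sum runs over families of connected sets of large blocks, no two of which touch. Each $\zeta(Y)$ belongs to $\HH_Y$ and vanishes at the empty configuration. By Proposition~\ref{prop:prop} and \eqref{eq:bar},
\[
\|\zeta(Y)\|\le\theta^{|Y|}\sum_{\mathcal X\ne\emptyset}\prod_{X\in\mathcal X}\theta^{-|\bar X|}\|\chi_X\|
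\le\theta^{|Y|}\big(e^{\delta|Y|}-1\big)\le\delta\,(e\theta)^{|Y|}.
\]

We now pass from \eqref{eq:polymer} to cumulants. Define a product of kernels, using large blocks, by
\[
(gg')_X=\sum_{X_1\sqcup X_2=X}g_{X_1}\otimes g'_{X_2}.
\]
It is commutative and associative, and kernels vanishing at $\emptyset$ are nilpotent. The norm $\|g\|_1=\sum_X\|g_X\|$ is submultiplicative, and $\|\zeta(Y)\|_1\le2^{|Y|}\|\zeta(Y)\|$. In this algebra, \eqref{eq:cum} says that the sum of the cumulants of a kernel is its logarithm. Mayer's identity of formal power series gives
\[
\log P_tF=\sum_{m\ge1}\frac1{m!}\sum_{Y_1,\dots,Y_m}\varphi^T(Y_1,\dots,Y_m)\,\zeta(Y_1)\cdots\zeta(Y_m).
\]
Here $\varphi^T$ is the Ursell function of the touching relation, and it vanishes unless $\bigcup Y_i$ is connected. A term contributes only to cumulants with $X\subset\bigcup Y_i$, for which $\tau(X)\le\sum|Y_i|$. With $\mathsf z(Y)=\delta(2e^3\theta)^{|Y|}$ it follows that
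\[
[P_tF]_{Mr,2}\le\max_B\sum_{Y_1\ni B}\mathsf z(Y_1)\sum_{m\ge1}\frac1{(m-1)!}\sum_{Y_2,\dots,Y_m}|\varphi^T(Y_1,\dots,Y_m)|\prod_{i\ge2}\mathsf z(Y_i).
\]
The Koteck\'y--Preiss theorem \cite{KP86}, in the form of \cite[Theorem 1]{U04}, states that the sum over $m$ is at most $e^{|Y_1|}$, provided that
\[
\sum_{Y\text{ touching }Y_0}\mathsf z(Y)e^{|Y|}\le|Y_0|\qquad\text{for all connected }Y_0 .
\]
By \eqref{eq:theta} we have $\sum_{Y\ni B}\mathsf z(Y)e^{|Y|}\le3^{-d}\delta$. This verifies the condition and gives $[P_tF]_{Mr,2}\le\delta$.
\end{proof}

Given a large $R$, choose $r_0\in[\bar r,M\bar r)$ so that $R/r_0$ is a power of $M$, and set
\[
r_k=M^kr_0,\qquad t_k=c_*(r_k^2-r_0^2).
\]
The next lemma shows that if the cumulant bound holds on all earlier scales, then the state is close to an explicit Gaussian one.

\begin{lemma}\label{lem:limit}
Consider a sequence along which $k\to\infty$, $R/r_k\to\infty$ and $v\to v_\infty$, where $v$ is complex and $\Pi v=0$. Suppose that $[F^v_{t_n}]_{r_n,1}\le\delta_1$ for all $n<k$. If $t\in[t_{k-1},t_k]$ and $t/r_k^2\to s$, then $\Sc_{r_k}F^v_t\to\G_s^{v_\infty}$ locally.
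\end{lemma}

\begin{proof}
\emph{Step 1: a limit on all smaller scales.} Put $s_i=c_*M^{-2i}$. By \eqref{eq:local}, we may pass to a subsequence on which $\Sc_{r_k}F^v_{t_{k-i}}$ converges locally in the weak sense to some $U^i$, for every $i\ge1$. Apply Corollary~\ref{cor:hom} to $F^v_{t_{k-i-1}}$ with blocks of side $r_{k-i}$, and to $F^v_{t_{k-2}}$ with blocks of side $r_k$. Its hypothesis holds because $\delta_1M^{2d}\le1$. We find that these convergences hold locally in norm, that $U^i=\bar P_{s_i-s_{i+1}}U^{i+1}$, and that
\begin{equation}\label{eq:ancient}
\Sc_{r_k}F^v_t\to U\quad\text{locally},\qquad U=\bar P_{s-s_i}U^i\quad\text{for all }i\ge2 .
\end{equation}
Each $U^i$ is translation invariant and takes values in tensor powers of $\W$. It satisfies $[U^i]_{\delta,1}\le\delta_1$ for blocks of side $\delta=M^{-i}$, by Fatou's lemma. Its degree one part lies in $\W$ and is also orthogonal to $\W$, so it is zero.

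Let $\chi^{(m)}$ be the degree $m$ part of the sum of the cumulants of $U^i$. Then $\chi^{(1)}=0$, and $\chi^{(2)}$ is the degree two part $U^i_2$. In degree $m$, a cumulant is supported on at most $m$ blocks. The Cauchy--Schwarz inequality therefore gives, for each block $B$,
\begin{equation}\label{eq:L1}
\int_{x_1\in B}|\chi^{(m)}|\le C_m\delta^{dm/2},\qquad \int_{x_1\in B}|x_1-x_2|\,|\chi^{(2)}|\le C\delta^{d+1}.
\end{equation}
The same bounds hold before the limit is taken.

\emph{Step 2: the conservation laws.} For $w,w'\in\W$, the functionals $N_w=\int w\,d(\eta-\nu)$ and $N_wN_{w'}$ are conserved by the dynamics. The kernel of the product is $ww'$ in degree one and $w\otimes w'+w'\otimes w$ in degree two. Write $F_{t,2}$ for the degree two part of $F^v_t$. Since $\Pi v=0$, conservation gives at every time
\begin{equation}\label{eq:cons}
\int_\T\la F_{t,2}(0,x),w\otimes w'\ra\,dx=\la v-v(t),ww'\ra .
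\end{equation}
Take this identity at time $t_{k-i}$. The left side is invariant under rescaling. Since $\Pi v(t)=0$, its integrand is unchanged when $F_{t,2}$ is replaced by the degree two part of the sum of the cumulants. By \eqref{eq:L1}, no mass escapes to infinity as $k\to\infty$. Also $|v(t_{k-i})|\le Cr_{k-i}^{-d/2}\to0$. Hence, for every $i$,
\[
\int_{\R^d}U^i_2(0,x)\,dx=\mathsf B:=\sum_{a,b}\la v_\infty,w_aw_b\ra\,w_a\otimes w_b .
\]
By \eqref{eq:L1}, $U_2^i$ converges as $i\to\infty$ to $\mathsf B$ times the Dirac measure on $x_1=x_2$.

\emph{Step 3: identification.} By \eqref{eq:cum}, the degree $n$ part of $U^i$ is a sum over partitions of the $n$ particles. Each term is a product of factors $\chi^{(m)}$, restricted to the set where different parts occupy different blocks. By \eqref{eq:L1}, a term with part sizes $m_1,m_2,\dots\ge2$ has mass at most $C_n\prod_j\delta^{d(m_j/2-1)}$ on any unit cube of $\R^{dn}$. Only partitions into pairs survive as $i\to\infty$. For these, dropping the restriction changes the mass by $O(\delta^d)$.

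Thus the degree $n$ part of $U^i$ has bounded mass on unit cubes, and converges vaguely to the sum over pairings of products of the measure found in Step 2. The heat flow for time $s$ sends that measure to $\Gamma_s^{v_\infty}$. Letting $i\to\infty$ in \eqref{eq:ancient} gives $U=\G_s^{v_\infty}$. The limit does not depend on the subsequence.
\end{proof}

\begin{proposition}\label{prop:uniform}
There are $\delta_0>0$ and $M_0\ge4$ such that the following hold for all complex $v$ with $\Pi v=0$ and $|v|\le\delta_0$.
\begin{enumerate}
\item If $k\ge1$, $M_0r_k\le R$ and $t\in[t_{k-1},t_k]$, then $[F^v_t]_{r_k,2}\le1$.
\item If in addition $k\to\infty$, $R/r_k\to\infty$ and $t/r_k^2\to s$, then $\Sc_{r_k}F^v_t\to\G^v_s$ locally.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:step} and~\ref{lem:limit}, it is enough to find $\delta_0$ and $M_0$ such that
\begin{equation}\label{eq:boot}
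[F^v_{t_k}]_{r_k,1}\le\delta_1\qquad\text{whenever }M_0r_k\le R .
\end{equation}
Suppose that none exist. Then there is a sequence of triples $(R,v,k)$ with $v\to0$ and $R/r_k\to\infty$, in which $k$ is the first index where \eqref{eq:boot} fails.

The kernel $F_0^v$ has only single-block cumulants, so
\[
[F^v_0]_{r_0,1}=e\,\big(e^{r_0^d|v|^2}-1\big)^{1/2}\to0.
\]
Iterating Lemma~\ref{lem:step} gives $\delta_1<C_1^k[F_0^v]_{r_0,1}$, and so $k\to\infty$. Lemma~\ref{lem:limit} applies with $v_\infty=0$. It shows that $\Sc_{r_k}F^v_{t_k}$ converges locally to the constant functional $1$. Every fixed block cumulant of $F^v_{t_k}$ therefore tends to zero.

On the other hand, Lemma~\ref{lem:step} gives $[F^v_{t_k}]_{r_k,2}\le1$. The sets with $\tau(X)>n$ thus contribute at most $e^{-n}$ to $[F^v_{t_k}]_{r_k,1}$. By translation invariance it suffices to consider one base block, and only boundedly many sets with $\tau(X)\le n$ contain it. Hence $[F^v_{t_k}]_{r_k,1}\to0$, which contradicts the choice of $k$.
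\end{proof}

\appendix

\section{A Lemma Identifying the Dirichlet Form}\label{A:form}

\begin{lemma}\label{lem:form}
The semigroup $P_t$ is self-adjoint on $L^2(\pi)$, with form
\begin{equation}\label{eq:formF}
\E(F)=\int D_j\,\mathbb E_\pi|\nabla_zF(\eta\cup z)|^2\,\nu(dz)+\int\mathbb E_\pi|F(\eta\cup\by)-F(\eta\cup\bx)|^2\,\Phi(d\xi).
\end{equation}
In terms of kernels this is \eqref{eq:form}. In both representations the domain consists of all elements with finite energy.
\end{lemma}

\begin{proof}
Only dissociations increase the number of particles, and their total rate is at most $C|\eta|$. So the process does not explode. Kill it when $|\eta|$ exceeds $n$. The generator of the killed process is a bounded perturbation of the diffusion generator. By the Mecke formula and Assumption~\ref{as:db} it is self-adjoint, and its form is \eqref{eq:formF} restricted to functionals that vanish for $|\eta|>n$. Let $n\to\infty$. By monotone convergence of forms \cite{S78}, the form of $P_t$ is the closure of \eqref{eq:formF} on the union of these spaces.

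Let $u$ be the kernel of $F$. The two functionals of $\eta$ in \eqref{eq:formF} have kernels $\nabla_zu(z\cup\cdot)$ and $Qu(\xi,\cdot)$. Hence \eqref{eq:formF}, when finite, equals \eqref{eq:form}.

It remains to approximate an arbitrary kernel $u$ of finite energy. Multiply it by $\min(1,(2-|Z|/n)_+)$. The commutator of this multiplier with $Q$ involves only the terms with two participants, in degrees between $n$ and $2n+1$, each multiplied by at most $1/n$. In degree $m$ those terms have operator norm at most $Cm$. The commutator applied to $u$ therefore has norm at most $C\|u1_{|Z|\ge n}\|\to0$.

On kernels of bounded degree $Q$ is bounded, so such kernels can be smoothed. A smooth kernel of bounded degree gives a functional $F$ that, with its gradient, grows polynomially in $|\eta|$. Then $F1_{|\eta|\le n}\to F$ in energy.
\end{proof}

\section{A Lemma for Estimating Cutoff Errors}\label{A:cutoff}

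Let $\phi$ be a function of the positions in a configuration. For $z\in Z$ define
\[
o_z(\phi)(Z)=\sup_Y\big|\phi((Z\setminus z)\cup Y)-\phi(Z)\big|,
\]
where $Y$ ranges over nonempty finite sets within distance $\epsilon$ of $z$. Given an event $\xi$, let $\bs$ be the larger of $\bx$ and $\by$, or $\bx$ if they have the same size. By Assumption~\ref{as:place}, any side with two particles has the same positions as $\bs$. Therefore
\begin{equation}\label{eq:leibniz}
Q(\phi u)(\xi,Z)=\phi(Z\cup\bs)\,Qu(\xi,Z)+\sum_{z}\pm\big(\phi(Z\cup z)-\phi(Z\cup\bs)\big)u(Z\cup z),
\end{equation}
where $z$ runs over the products, with sign $+$, and the reactants, with sign $-$. The one-point marginals of $\Phi$ are bounded by $C\nu$. So the last sum has squared $L^2$ norm at most $C\int\sum_{z\in Z}o_z(\phi)^2|u|^2\,dZ$.

\begin{lemma}\label{lem:cutoff}
Fix a center $x_0$, a width $\omega\ge4\epsilon$ and a radius $a\ge3\omega$. Let
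\[
h(x)=\pm\frac{|x-x_0|_\infty-a}{\omega},\qquad \Sigma=\{-1\le h\le2\},\qquad \vartheta(Z)=\max_{z\in Z}\min(1,h(z)_+),
\]
with $\vartheta(\emptyset)=0$. Then $o_z(\vartheta)\le\epsilon/\omega$, both $o_z(\vartheta)$ and $\nabla_z\vartheta$ vanish for $z$ outside the shell $\Sigma$, and
\[
\int\sum_{z\in Z}\big(|\nabla_z\vartheta|^2+o_z(\vartheta)^2\big)|u|^2\,dZ
\le\frac C{\omega^2}\|u\|^2+\frac C\omega\int\sum_{z\in Z\cap\Sigma}|\nabla_zu|^2\,dZ .
\]
The same holds when all integrals are restricted to configurations in a region containing $\Sigma$.
\end{lemma}

\begin{proof}
The pointwise statements follow from the definition. Put $\epsilon'=\epsilon/\omega$. For $z\in Z$ let $m=\max_{Z\setminus z}h$. At most one particle of $Z$ satisfies $h(z)>m$, and it contributes at most $C\omega^{-2}\|u\|^2$. Almost everywhere, it is the only particle with $\nabla_z\vartheta\ne0$.

For any other particle, $o_z(\vartheta)\ne0$ forces $-\epsilon'<m<1$ and $m-\epsilon'<h(z)\le m$. Fix $Z\setminus z$, and hence $m$. For $y\in[m-\epsilon',m]$ and $f\in H^1(-1,2)$,
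\[
|f(y)|^2\le2\int_m^{m+1}|f|^2+4\int_{-1}^2|f'|^2 .
\]
Apply this along rays from $x_0$. The radii in $\Sigma$ are comparable, so
\[
\int_{m-\epsilon'<h\le m}|u|^2\,\nu(dz)\le C\epsilon'\int_{m<h<m+1}|u|^2\,\nu(dz)+C\epsilon'\omega^2\int_\Sigma|\nabla_zu|^2\,\nu(dz).
\]
Now integrate over $Z\setminus z$. In the first term on the right, $z$ is the unique particle that maximizes $h$. Each configuration is therefore counted at most once, and this term is at most $C\epsilon'\|u\|^2$. Multiplying by $\epsilon'^2$ completes the proof.
\end{proof}

\end{document}
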